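\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sy}{\mathcal S}
\newcommand{\FF}{\mathcal F}
\newcommand{\Rm}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Asymptotic isotropy for the Beris--Edwards model\\ with arbitrary flow alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider weak solutions of arbitrary size to the $Q$-tensor/Navier--Stokes system in $\RR^3$. Dai, Feireisl, Rocca, Schimperna and Schonbek proved that they decay like $(1+t)^{-3/4}$ when the alignment parameter $\xi$ vanishes. We remove this restriction and determine when the estimate is true. For a smooth bulk potential $F$, it holds unconditionally if and only if $F\ge0$ and either $\partial^2F(0)>0$ or $\xi=0$. If $\partial^2F(0)>0$, the $Q$-tensor decays at the faster rate $(1+t)^{-5/4}$, whose exponent is optimal for $\xi\neq0$, and the velocity is asymptotic to a Stokes flow with viscosity $1+2\xi^2/9$.
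\end{abstract}

{\bf Key words:} Beris--Edwards system, flow alignment, weak solution, optimal decay, Fourier splitting, Morawetz estimate

\tableofcontents

\section{Introduction}\label{i}

In the model of Beris and Edwards \cite{BE}, a nematic liquid crystal filling $\RR^3$ is described by a velocity $u(t,x)$ and an order tensor $Q(t,x)$. The latter takes values in the space $\Sy$ of symmetric traceless $3\times3$ matrices. The equations are
\begin{gather}
\partial_tQ+u\cdot\nabla Q-S(\nabla u,Q)=H,\qquad H=\Delta Q-\partial F(Q),\label{i1}\\
\partial_tu+\Div(u\otimes u)+\nabla p=\Delta u+\Div\Sigma,\qquad \Div u=0,\label{i2}
\end{gather}
where $\partial F$ is the gradient in $\Sy$ of a bulk potential $F$. With $\tilde Q=Q+\frac13I$, the constitutive relations read
\begin{align}
S(\nabla u,Q)&=(\xi\ep(u)+\omega(u))\tilde Q+\tilde Q(\xi\ep(u)-\omega(u))-2\xi(Q:\nabla u)\tilde Q,\label{i3}\\
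\Sigma&=2\xi(H:Q)\tilde Q-\xi(H\tilde Q+\tilde QH)+QH-HQ-\nabla Q\odot\nabla Q.\label{i4}
\end{align}
Here $(\nabla u)_{ij}=\partial_ju_i$ has symmetric part $\ep(u)$ and skew part $\omega(u)$, $(\Div\Sigma)_i=\partial_j\Sigma_{ij}$, and $(\nabla Q\odot\nabla Q)_{ij}=\partial_iQ:\partial_jQ$. The signs are those of \cite{MS,ZSX}. The parameter $\xi\in\RR$ measures the tendency of the flow to align the molecules. The case $\xi=0$ is called corotational.

\subsection{Energy balance}

Throughout the paper, except in Section \ref{sing}, we assume that
\begin{equation}\label{F}
F\in C^2(\Sy),\quad F(0)=0,\quad F(OQO^t)=F(Q)\ \text{ for } O\in SO(3),\quad |\partial F(Q)|\le C(1+|Q|^5).
\end{equation}
Rotations act irreducibly on $\Sy$, so
\[
\partial F(0)=0,\qquad \partial^2F(0)=a\,{\rm Id}\quad\text{for some }a\in\RR .
\]
In particular $|\partial F(Q)|\le C(|Q|+|Q|^5)$ and $|F(Q)|\le C(|Q|^2+|Q|^6)$. The quartic and sextic Landau--de Gennes polynomials satisfy \eqref{F}.

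We write $\|\cdot\|_p$ for the norm of $L^p(\RR^3)$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2$. The energy and the dissipation are
\[
E=\tfrac12\|u\|^2+\FF(Q),\qquad \FF(Q)=\int_{\RR^3}\Big(\tfrac12|\nabla Q|^2+F(Q)\Big)\dd x,\qquad D=\|\nabla u\|^2+\|H\|^2 .
\]
Smooth decaying solutions satisfy $E'+D=0$ for every $\xi$.

\subsection{Asymptotic isotropy}

Dai, Feireisl, Rocca, Schimperna and Schonbek \cite{DFRSS} proved that weak solutions with integrable data obey
\begin{equation}\label{est}
\|u(t)\|+\|Q(t)\|_{H^1}\le C(1+t)^{-3/4}.
\end{equation}
They assume that $\xi=0$, that $Q$ is bounded, that $F>0$ away from the origin, and that $\partial F(Q):Q\geq 0$ near the origin and outside a ball containing the range of $Q_0$. If $a>0$, they also show that $\|Q(t)\|$ decays exponentially. Their argument rests on a maximum principle for $|Q|$, which needs $\xi=0$.

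The later decay results in the whole space that we know of concern small strong solutions. We refer to Schonbek and Shibata \cite{SS} for a modified stress, and to Murata and Shibata \cite{MS} for $a>0$ and general $\xi$. Yang and Yang \cite{YY} and Murata and Majumdar \cite{MM} treat corotational active nematics. On the two-dimensional torus and in bounded domains, convergence of large solutions follows from the \L ojasiewicz--Simon inequality \cite{CRWX,CG}, which relies on compactness.

We treat large weak solutions for every $\xi$, with no pointwise bound on $Q$. For smooth $F$ we prove that
\[
\eqref{est}\text{ holds unconditionally}\quad\Longleftrightarrow\quad F\ge0\ \text{ and }\ (a>0\text{ or }\xi=0).
\]
For $a>0$ we also find the optimal rates and the asymptotic profile. The velocity behaves like a Stokes flow with viscosity $\nu$, and $Q\approx(\beta/a)\ep(u)$, where
\begin{equation}\label{bn}
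\beta=\frac{2\xi}{3},\qquad \nu=1+\frac{\beta^2}2=1+\frac{2\xi^2}9 .
\end{equation}
The relation between $Q$ and $\ep(u)$ is the law of flow birefringence in the isotropic phase \cite{dG}. It shows that the exponential decay of $Q$ is special to $\xi=0$. A similar gain of half a power of $t$ for the stress is known for small solutions of the Oldroyd-B model \cite{HWZ}.

There are two main ingredients. The first is the inequality
\[
\|Q\|_{BMO}^2\le C\|\nabla Q\|\,\|\Delta Q-\partial F(Q)\|,
\]
valid for every $F\geq0$. It is a quantitative form of the Poho\v zaev argument in \cite{DFRSS}, and it replaces the maximum principle. We obtain it by testing the stress-energy tensor (see \cite{Al}) with a multiplier of Morawetz type \cite{Mo}. The second is the variable $m=u+\beta\PP\Div Q$, where $\PP$ is the Helmholtz projection. The linear coupling through $H$ cancels in the equation for $m$. We apply to $m$ the Fourier splitting method of Schonbek \cite{Sch}, in the form given by Wiegner \cite{Wi}. The separate treatment of the high-frequency energy is in the spirit of \cite{ORS}, and the limiting profile at the fastest rate is modelled on \cite{FM}.

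Section \ref{p} defines weak solutions, and Section \ref{m} contains the statements. The estimates for the $Q$-tensor are proved in Section \ref{d} and the decay of the energy in Section \ref{v}. Section \ref{s} gives the sharp rate for $Q$ and the profile. Section \ref{g} deals with smooth degenerate potentials and with the counterexamples. Section \ref{D} discusses polynomial and singular potentials.

\section{Preliminaries, weak solutions, energy inequality}\label{p}

Let $u_0\in L^2_\sigma$, the space of solenoidal $L^2$ fields, and let $Q_0\in H^1(\RR^3;\Sy)$. We call these data \emph{integrable} if also $u_0,Q_0\in L^1$. A \emph{weak solution} is a distributional solution of \eqref{i1}--\eqref{i4} with these initial values and the following properties.
\begin{itemize}
\item[(a)] $Q\in C_{\rm weak}([0,T];H^1)\cap L^2(0,T;H^2)$ for all $T>0$.
\item[(b)] $u\in C_{\rm weak}([0,T];L^2_\sigma)\cap L^2(0,T;H^1)$ for all $T>0$.
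\item[(c)] There is a set $\TT\subset[0,\infty)$ of full measure, with $0\in\TT$, such that
\begin{equation}\label{EI}
E(t)+\int_s^tD\le E(s)\qquad\text{for all }s\in\TT,\ t\ge s.
\end{equation}
\end{itemize}
This is the energy inequality assumed in \cite{DFRSS}. Since $\|Q\|_{10}^5\le C\|\nabla Q\|^4\|\Delta Q\|$, property (a) gives $H\in L^2(0,T;L^2)$.

Suppose that $Z-E$ is locally absolutely continuous and $g\in L^1_{\rm loc}$. We write $Z'\le g$ if $Z(t)\le Z(s)+\int_s^tg$ for all $s\in\TT$ and $t\ge s$. In that case $(wZ)'\le w'Z+wg$ holds in the same integrated sense for every $C^1$ weight $w\geq0$. To see this, sum by parts over partitions with nodes in $\TT$, where $Z-\int_0^tg$ is monotone.

Estimates that contain $D(t)$ are meant for a.e.\ $t$. Constants may depend on $F$, $\xi$ and the initial data. If $F\ge0$, then $E\le E(0)$ and $\int_0^\infty D\le E(0)$. If moreover $E(t)\le C(1+t)^{-\alpha}$ with $\alpha\geq 0$, then \eqref{EI} and the Cauchy--Schwarz inequality on dyadic intervals give
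\begin{equation}\label{dy}
\int_t^\infty D\le C(1+t)^{-\alpha},\qquad \int_0^t\sqrt D\le C+C\int_0^t(1+s)^{-(\alpha+1)/2}\dd s .
\end{equation}

\subsection{The $Q$-tensor equation}

The terms $u\cdot\nabla Q$ and $S$ belong to $L^2(0,T;L^2+L^{6/5})$. Hence $\partial_tQ\in L^2(0,T;H^{-1})$, and we may test \eqref{i1} with $Q$:
\begin{equation}\label{L2}
\frac12\ddt\|Q\|^2+\|\nabla Q\|^2+\int\partial F(Q):Q\dd x=\int S:Q\dd x .
\end{equation}
If $\xi=0$, then $S:Q=0$ pointwise.

\subsection{The Navier--Stokes system}

Set $\Rm_1=S-\beta\ep(u)-u\cdot\nabla Q$ and $\Rm_2=\Sigma+\beta H-u\otimes u$. The system becomes
\begin{equation}\label{sys}
\partial_tQ=\beta\ep(u)+H+\Rm_1,\qquad \partial_tu=\Delta u+\PP\Div(-\beta H+\Rm_2).
\end{equation}
The remainder $\Rm=(\Rm_1,\Rm_2)$ satisfies
\begin{equation}\label{R}
|\Rm|\le C\big[(|\nabla u|+|H|)(|Q|+|Q|^2)+|u|^2+|\nabla Q|^2\big].
\end{equation}
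If $F\ge0$, then $\|\nabla Q\|$ is bounded, so $\|Q\|_4^2\le C\|Q\|^{1/2}\|\nabla Q\|^{3/2}\le C\|Q\|_{H^1}$. Therefore
\begin{equation}\label{R1}
\|\Rm\|_1\le C\big(E+\sqrt D\,\|Q\|_{H^1}\big).
\end{equation}

Put $m=u+\beta\PP\Div Q$ and $N=\Rm_2+\beta\Rm_1$. Since $\PP\Div\ep(u)=\frac12\Delta u$, the equations \eqref{sys} combine to
\begin{equation}\label{meq}
\partial_tm=\nu\Delta u+\PP\Div N=\nu\Delta m+\PP\Div(N-\nu\beta\Delta Q).
\end{equation}

We use $\hat f(k)=\int e^{-ik\cdot x}f\dd x$, and $P_\rho$ denotes the Fourier projection onto $\{|k|\le\rho\}$. For $1\le p\le2$, $j\geq0$ and $\tau\ge0$, the Hausdorff--Young inequality gives
\begin{equation}\label{B}
\|P_\rho f\|\le C\rho^{\frac3p-\frac32}\|f\|_p,\qquad
\|\nabla^jP_1e^{\nu\tau\Delta}f\|\le C(1+\tau)^{-\frac j2-\frac3{2p}+\frac34}\|f\|_p .
\end{equation}
By \eqref{sys} and \eqref{R}, the functions $P_\rho u$ and $P_\rho Q$ are locally absolutely continuous in time with values in every $H^j$.

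\section{Main results}\label{m}

The first theorem decides when \eqref{est} is true.

\begin{Theorem}\label{T1}
Let $F\in C^6(\Sy)$ satisfy \eqref{F}, and let $\xi\in\RR$.
\begin{itemize}
\item[(i)] If $F\ge0$, then $E(t)\to0$ as $t\to\infty$ for every weak solution. If in addition $a>0$ or $\xi=0$, then every weak solution with integrable data satisfies \eqref{est}.
\item[(ii)] If $F$ takes a negative value, or if $a=0$ and $\xi\ne0$, then there are smooth integrable data such that no weak solution with these data satisfies \eqref{est}. In the first case the data can be chosen so that $E(t)\not\to0$ as well.
\end{itemize}
\end{Theorem}

The next two theorems give more precise information. We write $\Gamma_t$ for the heat kernel.

\begin{Theorem}\label{T2}
Let $F$ satisfy \eqref{F} with $F\ge0$ and $a>0$, and let $\xi\in\RR$. Let $(u,Q)$ be a weak solution, and put
\[
v(t)=e^{\nu t\Delta}\big(u_0+\beta\PP\Div Q_0\big).
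\]
Then $E(t)\to0$. Suppose that $\|v(t)\|\le M(1+t)^{-\alpha/2}$ for some $\alpha\in[0,5/2]$. Then
\begin{equation}\label{rates}
\|u(t)\|\le C(1+t)^{-\alpha/2},\qquad \|Q(t)\|_{H^1}\le C(1+t)^{-(\alpha+1)/2},
\end{equation}
where $C$ depends only on $F,\xi,\alpha,M$ and the initial data. Moreover,
\begin{equation}\label{prof}
t^{\alpha/2}\|u(t)-V(t)\|+t^{(\alpha+1)/2}\Big\|Q(t)-\frac\beta a\,\ep(V(t))\Big\|_{H^1}\longrightarrow0\qquad\text{as }t\to\infty .
\end{equation}
Here $V=v$ if $\alpha<5/2$, and $V=v+\PP\Div(A\Gamma_{\nu t})$ with $A=\int_0^\infty\!\int_{\RR^3}N\dd x\dd t$ if $\alpha=5/2$.
\end{Theorem}

One may always take $\alpha=0$. For integrable data one may take $\alpha=3/2$, which gives
\begin{equation}\label{54}
\|u(t)\|\le C(1+t)^{-3/4},\qquad\|Q(t)\|_{H^1}\le C(1+t)^{-5/4}.
\end{equation}
If also $|x|u_0\in L^1$, then $\hat u_0(k)=O(|k|)$, and one may take $\alpha=5/2$.

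\begin{Remark}\label{Rsharp}
For $0<\theta<1$ define a smooth solenoidal field by
\begin{equation}\label{uth}
\widehat{u^\theta}(k)=i|k|^{\theta-1}e^{-|k|^2}\,k\times e_3 .
\end{equation}
It is a multiple of $\int_0^\infty s^{-(1+\theta)/2}\,\nabla\Gamma_{1+s}\times e_3\dd s$, so it belongs to $L^1$. For the data $(u^\theta,0)$, scaling gives $\|\nabla^jv(t)\|=c_j(1+\nu t)^{-(\alpha+j)/2}$ with $\alpha=3/2+\theta$ and $c_j>0$. By \eqref{prof}, $t^{3/4+\theta/2}\|u(t)\|$ has a positive limit. If $\xi\ne0$, so does $t^{5/4+\theta/2}\|Q(t)\|$. Thus for $\xi\neq0$ neither exponent in \eqref{54} can be improved.
\end{Remark}

\begin{Theorem}\label{T3}
Let $F$ satisfy \eqref{F} with $F\ge0$ and $a=0$, and let $(u,Q)$ be a weak solution.
\begin{itemize}
\item[(i)] If $\xi=0$, if $\partial F(Q):Q\ge-K|Q|^6$ near $Q=0$ for some $K$, and if the data are integrable, then \eqref{est} holds.
\end{itemize}
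In the remaining statements, assume that $F\in C^6$.
\begin{itemize}
\item[(ii)] For every $\xi$, we have $E(t)\to0$.
\item[(iii)] If $|\xi|<3/\sqrt2$ and the data are integrable, then $E(t)\le C(1+t)^{-3/2}$ and $\|Q(t)\|\le C(1+t)^{-1/4}$.
\item[(iv)] If $\xi\ne0$ and $(u_0,Q_0)=(u^\theta,0)$ with $0<\theta<1/2$, then \eqref{est} fails. If $0<|\xi|<3/\sqrt2$, then $\liminf_{t\to\infty}t^{1/4+\theta/2}\|Q(t)\|>0$ for these data.
\end{itemize}
\end{Theorem}

For $a=0$ and $|\xi|\ge3/\sqrt2$ we obtain no rate for the energy. We do not know whether (iii) extends to this range. This question does not affect Theorem \ref{T1}.

\begin{Remark}
The theorem of \cite{DFRSS} is a special case. Its solutions take values in a closed ball inside the domain of $F$. Multiplying $F$ by a radial cut-off equal to $1$ near that ball gives a nonnegative potential satisfying \eqref{F}; frame indifference is implicit in \cite{DFRSS}. Then Theorem \ref{T2} or Theorem \ref{T3}(i) applies. The exponential decay for $\xi=0$, $a>0$ is recovered in Section \ref{cor}.
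\end{Remark}

\begin{Remark}
For the quartic Landau--de Gennes potential, solutions with properties (a) and (b) were constructed by Paicu and Zarnescu for $\xi=0$ and for small $|\xi|$ \cite{PZ1,PZ2}. Zhang, Soe and Xu \cite{ZSX} treat all $\xi$. They state \eqref{EI} for $s=0$. By their Sections 4 and 5, the approximations converge strongly in $L^2(0,T;L^2\times H^1)$, so the energies converge at a.e.\ time, which gives \eqref{EI} for a.e.\ $s$. None of the proofs below uses an existence theorem. The proof of Theorem \ref{T1}(ii) needs \eqref{EI} only for $s=0$.
\end{Remark}

\section{Estimates for the $Q$-tensor}\label{d}

In Sections \ref{d}--\ref{s} we assume that $F\ge0$.

\subsection{A Morawetz estimate}

\begin{Lemma}\label{LM}
Let $Q\in H^2(\RR^3;\Sy)$ and $H=\Delta Q-\partial F(Q)$. Then
\begin{equation}\label{BMO}
\|Q\|_{BMO}^2\le C\|\nabla Q\|\,\|H\|
\end{equation}
with an absolute constant $C$. If $1\le p<\infty$ and $Q\in L^p$, then
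\begin{equation}\label{int}
\int|Q|^{p+4}\dd x\le C_p\|\nabla Q\|^2\|H\|^2\int|Q|^p\dd x .
\end{equation}
\end{Lemma}

\begin{proof}
Let $e=\frac12|\nabla Q|^2+F(Q)$ and $\mathbb T_{ij}=\partial_iQ:\partial_jQ-e\,\delta_{ij}$. Since $Q$ is bounded, $\mathbb T\in W^{1,1}$ and $\partial_j\mathbb T_{ij}=H:\partial_iQ$.

Fix $x_0\in\RR^3$ and $r>0$. Put $y=x-x_0$, $\ell=(r^2+|y|^2)^{1/2}$ and $X=y/\ell$. Then
\[
|X|\le1,\qquad\partial_jX_i=\frac{\delta_{ij}}\ell-\frac{y_iy_j}{\ell^3},\qquad\Div X=\frac2\ell+\frac{r^2}{\ell^3}.
\]
Integration by parts gives
\[
\int H:(X\cdot\nabla Q)\dd x=-\int\mathbb T:\nabla X\dd x=\int\Big(\frac{2F(Q)}\ell+\frac{r^2e}{\ell^3}+\frac{|y\cdot\nabla Q|^2}{\ell^3}\Big)\dd x .
\]
All three terms on the right are nonnegative, and $r^2/\ell^3\ge2^{-3/2}r^{-1}$ on $B_r(x_0)$. Hence
\[
\frac1r\int_{B_r(x_0)}|\nabla Q|^2\dd x\le2^{5/2}\|\nabla Q\|\,\|H\| .
\]
Poincar\'e's inequality now gives \eqref{BMO}.

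Estimate \eqref{int} follows from \eqref{BMO} and a known interpolation inequality (see \cite{CZ}), whose proof we recall. Let $\lambda=\|Q\|_{BMO}$, which we may assume positive. The Calder\'on--Zygmund decomposition of $|Q|^p$ at height $\lambda^p$ gives disjoint cubes $I_j$ such that
\[
\sum_j|I_j|\le\lambda^{-p}\|Q\|_p^p,\qquad\int_{I_j}|Q|^p\dd x\le8\lambda^p|I_j|,\qquad|Q|\le\lambda\ \text{ a.e.\ outside }\bigcup_jI_j .
\]
By the John--Nirenberg inequality \cite{JN}, $\int_{I_j}|Q|^{p+4}\le C_p\lambda^{p+4}|I_j|$. Summing, we get $\int|Q|^{p+4}\le C_p\lambda^4\|Q\|_p^p$.
\end{proof}

The cases $p=2$ and $p=6$ of \eqref{int}, together with Sobolev's inequality, give
\begin{equation}\label{cons}
\|Q\|_6^3\le C\|\nabla Q\|\|H\|\|Q\|,\quad
\|Q\|_6^6\le C\|\nabla Q\|^4\|H\|\|Q\|,\quad
\|Q\|_{10}^5\le C\|\nabla Q\|^4\|H\|.
\end{equation}

\subsection{Coercivity of the dissipation}

\begin{Proposition}\label{PC}
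Let $a>0$. Then every $Q\in H^2$ satisfies $\|Q\|_{H^1}\le C(1+\|\nabla Q\|^4)\|H\|$, where $C$ depends only on $F$. Along a weak solution,
\begin{equation}\label{coer}
\|Q\|_{H^1}^2\le C\FF(Q)\quad\text{for all }t,\qquad\FF(Q)\le CD\quad\text{for a.e.\ }t .
\end{equation}
\end{Proposition}

\begin{proof}
Taylor's formula near $0$ and the growth condition elsewhere give a constant $K$ such that
\begin{equation}\label{lower}
F(Q)\ge\frac a4|Q|^2-K|Q|^6,\qquad\partial F(Q):Q\ge\frac a2|Q|^2-K|Q|^6\qquad\text{for all }Q\in\Sy .
\end{equation}
By the second inequality and \eqref{cons},
\[
\|\nabla Q\|^2+\frac a2\|Q\|^2\le-\langle H,Q\rangle+K\|Q\|_6^6\le C(1+\|\nabla Q\|^4)\|H\|\,\|Q\| .
\]
This proves the first assertion. Along a weak solution $\|\nabla Q\|$ is bounded, so $\|Q\|_6^6\le C\|\nabla Q\|^2$. The first inequality in \eqref{lower} then gives $\|Q\|^2_{H^1}\le C\FF(Q)$. The growth of $F$ gives $\FF(Q)\le C\|Q\|_{H^1}^2\le CD$.
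\end{proof}

\subsection{$L^2$-decay in the corotational case}\label{cor}

Let $\xi=0$. If $a>0$, then \eqref{L2}, \eqref{lower} and \eqref{cons} give $\ddt\|Q\|^2+a\|Q\|^2\le CD\|Q\|^2$. Since $D$ is integrable, $\|Q(t)\|^2\le Ce^{-at}$.

Now assume the hypotheses of Theorem \ref{T3}(i). After increasing $K$, we have $\partial F(Q):Q\ge-K|Q|^6$ on all of $\Sy$. The function $G_\vartheta(Q)=(\vartheta^2+|Q|^2)^{1/2}-\vartheta$ is convex with bounded Hessian, so we may test \eqref{i1} with $\partial G_\vartheta(Q)$. The transport and rotation terms vanish, and the Laplacian has a favourable sign. Letting $\vartheta\to0$, we find
\[
\|Q(t)\|_1\le\|Q_0\|_1+K\int_0^t\|Q\|_5^5\dd s .
\]
The right-hand side is locally bounded by (a). By \eqref{int} with $p=1$, we have $\|Q\|_5^5\le CD\|Q\|_1$. Gronwall's lemma gives $\sup_t\|Q(t)\|_1\le C$.

Next, \eqref{L2} and \eqref{cons} yield $\ddt\|Q\|^2+2\|\nabla Q\|^2\le C_0D\|Q\|^2$. Put $y=\|Q\|^2\exp(-C_0\int_0^tD)$. Nash's inequality $\|Q\|^{10/3}\le C\|Q\|_1^{4/3}\|\nabla Q\|^2$ implies $y'\le-y^{5/3}/C$. Therefore
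\begin{equation}\label{Qcor}
\|Q(t)\|^2\le C(1+t)^{-3/2}.
\end{equation}
Finally, $\|\nabla Q\|^2\le-\langle H,Q\rangle+K\|Q\|_6^6$ and $\int F(Q)\le C(\|Q\|^2+\|Q\|_6^6)$. With \eqref{cons} and \eqref{Qcor}, these give
\begin{equation}\label{Fcor}
\FF(Q)\le C(D+\|Q\|^2)\le CD+C(1+t)^{-3/2}.
\end{equation}

\section{Decay of the energy via the Fourier splitting method}\label{v}

\subsection{Fourier analysis of the modified momentum}

Duhamel's formula for \eqref{meq} reads
\begin{equation}\label{Duh}
m(t)=v(t)+\int_0^te^{\nu(t-s)\Delta}\,\PP\Div(N-\nu\beta\Delta Q)(s)\dd s .
\end{equation}
We only use it after applying a projection $P_\rho$. By \eqref{B},
\begin{equation}\label{low}
\|P_\rho m(t)\|\le\|v(t)\|+C|\beta|\rho^3\int_0^t\|Q\|\dd s+C\rho^{5/2}\int_0^t\|\Rm\|_1\dd s .
\end{equation}
We combine this with the following form of Fourier splitting.

\begin{Lemma}\label{LS}
Suppose that $\rho^2E(t)\le C_1D(t)+\rho^2\Psi(t,\rho)$ for a.e.\ $t$ and all $\rho\in(0,1]$. Put $T=3C_1$, $\rho(t)=(T/(t+T))^{1/2}$ and $\psi(t)=\Psi(t,\rho(t))$, and assume that $\psi$ is locally integrable. Then
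\[
(t+T)^3E(t)\le T^3E(0)+3\int_0^t(s+T)^2\psi(s)\dd s .
\]
In particular, $\psi\to0$ implies $E\to0$. If $\psi\le C(1+t)^{-\mu}$ with $0\le\mu<3$, then $E\le C(1+t)^{-\mu}$.
\end{Lemma}

\begin{proof}
We have $E'\le-D\le3(t+T)^{-1}(\psi-E)$. Use the weight $(t+T)^3$.
\end{proof}

\subsection{First decay estimate}

Let $a>0$. For $\rho\le1$,
\[
\rho^2\|u\|^2\le\|\nabla u\|^2+\rho^2\|P_\rho u\|^2,\qquad\|P_\rho u\|\le\|P_\rho m\|+|\beta|\,\|\nabla Q\| .
\]
By \eqref{coer}, Lemma \ref{LS} therefore applies with $\Psi=\|P_\rho m\|^2$. From \eqref{R1} and \eqref{coer} we also have
\begin{equation}\label{RED}
\|Q\|\le C\sqrt D,\qquad\|\Rm\|_1\le C(E+D).
\end{equation}
Thus \eqref{low} gives
\begin{equation}\label{psi}
\psi(t)\le C\Big[\|v(t)\|^2+(1+t)^{-3}\Big(\int_0^t\sqrt D\Big)^2+(1+t)^{-5/2}\Big(1+\int_0^tE\Big)^2\Big].
\end{equation}
Since $E$ is bounded and $D$ is integrable, $\psi(t)\le C\|v(t)\|^2+C(1+t)^{-1/2}$. The heat flow $v$ tends to zero in $L^2$. Hence $E(t)\to0$, at a rate determined by $F$, $\xi$ and the data.

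\subsection{A bootstrap argument}

Assume now that $\|v(t)\|\le M(1+t)^{-\alpha/2}$ with $\alpha\le5/2$. The previous step gives $E\le C(1+t)^{-\min\{\alpha,1/2\}}$.

If $\alpha>1/2$, we insert this bound in \eqref{psi} and obtain $E\le C(1+t)^{-\min\{\alpha,3/2\}}$. If $\alpha>3/2$, then $E$ is integrable, and so is $\sqrt D$ by \eqref{dy}. A third application of \eqref{psi} then gives, in all cases,
\begin{equation}\label{Ea}
E(t)\le C(1+t)^{-\alpha}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Here $\beta=0$ and $m=u$. By \eqref{Fcor}, Lemma \ref{LS} applies with $\Psi=\|P_\rho u\|^2+C(1+t)^{-3/2}$. By \eqref{R1} and \eqref{Qcor}, $\|\Rm\|_1\le C(E+D+(1+t)^{-3/2})$. So \eqref{low} gives
\[
\psi(t)\le C(1+t)^{-3/2}+C(1+t)^{-5/2}\Big(\int_0^tE\Big)^2 .
\]
We obtain first $E\le C(1+t)^{-1/2}$ and then $E\le C(1+t)^{-3/2}$. Together with \eqref{Qcor}, this is \eqref{est}.
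\end{proof}

\section{The sharp rate for the $Q$-tensor and the profile}\label{s}

We complete the proof of Theorem \ref{T2}. Put $\sigma=(\alpha+1)/2$. For $\delta\in(0,1]$ we write $g_l=P_\delta g$ and $g_h=g-g_l$. Constants called $C$ do not depend on $\delta$, while $C_\delta$ may. Let $\bar e(t)=\sup_{s\ge t/2}E(s)^{1/2}$, which tends to zero.

We use \eqref{R}, \eqref{coer} and $\||u|^2\|_{3/2}\le C\|u\|\|\nabla u\|$ to get
\begin{equation}\label{Rs}
\|\Rm\|_{L^1+L^{3/2}}\le C\sqrt{ED},\qquad\text{and hence}\qquad\|P_\delta\Rm\|\le C\sqrt{ED}.
\end{equation}
If $\alpha=5/2$, then $N\in L^1((0,\infty)\times\RR^3)$ by \eqref{RED} and \eqref{Ea}, so $A$ is well defined and $|A|\le C$. In all cases $\partial_tV=\nu\Delta V$ and $\|\nabla^jV(t)\|\le C_jt^{-(\alpha+j)/2}$ for $t\ge1$. For fixed $\delta$, $V_h$ decays exponentially in every Sobolev norm.

\subsection{Low frequencies}

Split the integral in \eqref{Duh} at $t/2$. Let $W(t)$ be the part over $(0,t/2)$ minus $V(t)-v(t)$. We claim that
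\begin{equation}\label{W}
\|\nabla^jP_1W(t)\|\le\varrho(t)\,t^{-(\alpha+j)/2}\quad(j=0,1,\ t\ge1),\qquad\varrho\le C,\quad\varrho(t)\to0 .
\end{equation}

By \eqref{B}, \eqref{RED} and \eqref{dy}, the term with $\Delta Q$ contributes at most
\[
Ct^{-(3+j)/2}\Big(1+\int_0^t(1+s)^{-\sigma}\dd s\Big),
\]
which is admissible in \eqref{W}. The term with $N$ contributes at most
\[
Ct^{-5/4-j/2}\Big(1+\int_0^t(1+s)^{-\alpha}\dd s\Big),
\]
which is admissible if $\alpha<5/2$. If $\alpha=5/2$, this term minus $V-v$ has Fourier transform
\[
i\,\hat\PP(k)\Big[\int_0^{t/2}e^{-\nu|k|^2(t-s)}\hat N(s,k)\dd s-e^{-\nu|k|^2t}A\Big]k ,
\]
where $\hat\PP$ is the symbol of $\PP$. Put $k=\zeta/\sqrt t$. The bracket is bounded by $Ce^{-\nu|\zeta|^2/2}$. It tends to zero for each fixed $\zeta$, since $N$ is integrable in space and time. Dominated convergence gives \eqref{W}.

On $(t/2,t)$ we use \eqref{B}, \eqref{Rs} and the bound $|k|^4e^{-\nu|k|^2\tau}\le C\delta^4(1+\delta^2\tau)^{-2}$ for $|k|\le\delta$. For $t\geq1$ the result is
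\begin{equation}\label{G}
\|\nabla P_\delta(m-V)(t)\|\le\frac{\varrho(t)}{t^{\sigma}}+C\int_{t/2}^t\bigg[\frac{\delta^4\|Q(s)\|}{(1+\delta^2(t-s))^2}+\frac{\bar e(t)\sqrt{D(s)}}{(1+t-s)^{5/4}}\bigg]\dd s .
\end{equation}

\subsection{Pointwise decay of the $Q$-tensor}\label{pw}

Let
\[
Z=E-\tfrac12\|u_l\|^2=\tfrac12\|u_h\|^2+\FF(Q),\qquad G=\|\nabla P_\delta m\| .
\]
Note that $G\le C$. By \eqref{sys}, \eqref{Rs} and \eqref{RED},
\[
\Big|\ddt\|u_l\|^2\Big|\le C\sqrt D\,\|\nabla u_l\|,\qquad\|\nabla u_l\|\le G+|\beta|\delta^2\|Q\|\le G+C\delta^2\sqrt D .
\]
Hence $Z'\le-\frac12D+CG^2$ for all sufficiently small $\delta$. By \eqref{coer}, $Z\le C_*\delta^{-2}D$ with some $C_*\geq1$ independent of $\delta$. Put
\[
\gamma=\frac{\delta^2}{4C_*},\qquad J(t)^2=\gamma\int_0^te^{-\gamma(t-s)}D(s)\dd s .
\]
Then $(e^{\gamma t}Z)'\le e^{\gamma t}(-\frac14D+CG^2)$. Integrating from $0$ to $t$, we find
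\begin{equation}\label{ZJ}
\gamma Z(t)+\tfrac14J(t)^2\le Ce^{-\gamma t/2}+C\sup_{[t/2,t]}G^2 .
\end{equation}

On the other hand, the integral of $\sqrt D$ over $[s-1/\gamma,s]\cap[0,\infty)$ is at most $2\gamma^{-1}J(s)$. Cutting $(t/2,t)$ into intervals of length $1/\gamma$, we obtain
\[
\int_{t/2}^t(1+\gamma(t-s))^{-5/4}\sqrt{D(s)}\dd s\le C\gamma^{-1}\sup_{[t/2,t]}J .
\]
Since $\|Q\|\le C\sqrt D$ and $\gamma\le\delta^2\le1$, estimate \eqref{G} implies
\begin{equation}\label{GJ}
G(t)\le Ct^{-\sigma}+\big(C\delta^2+C_\delta\bar e(t)\big)\sup_{[t/2,t]}J\qquad(t\ge1).
\end{equation}
Combining \eqref{ZJ} and \eqref{GJ} gives
\[
J(t)\le C_\delta t^{-\sigma}+\big(C\delta^2+C_\delta\bar e(t/2)\big)\sup_{[t/4,t]}J\qquad(t\ge2).
\]
Choose first $\delta$ and then $t_0\geq2$ so that the factor in parentheses is at most $\frac12\,4^{-\sigma}$ for $t\ge t_0$. Since $J$ is bounded, for every $t$ we have
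\[
(1+t)^\sigma J(t)\le C+\tfrac12\sup_{s\le t}(1+s)^\sigma J(s),
\]
and the supremum is finite. Hence $J(t)\le C(1+t)^{-\sigma}$. By \eqref{GJ} and \eqref{ZJ}, the same bound holds for $G$ and $Z^{1/2}$. Therefore
\begin{equation}\label{win}
\|Q(t)\|_{H^1}^2+\int_t^{t+1}D\le C(1+t)^{-2\sigma}.
\end{equation}
With \eqref{Ea}, this proves \eqref{rates}.

\subsection{High frequencies}

From now on $\delta\in(0,1]$ is arbitrary again, and $\eta$ denotes various bounded functions of $t$ that tend to zero. Let
\[
L=a-\Delta,\qquad f=\partial F(Q)-aQ,\qquad\Phi=\int\Big(F(Q)-\frac a2|Q|^2\Big)\dd x ,
\]
so that $H=-LQ-f$. For each $\vartheta>0$ we have $|f|\le\vartheta|Q|+C_\vartheta|Q|^5$. Since $E\to0$, it follows from \eqref{cons} and \eqref{coer} that
\begin{equation}\label{f}
\|f\|\le\eta\sqrt D,\qquad|\Phi|\le\eta\|Q\|_{H^1}^2 .
\end{equation}

Consider the quadratic forms
\[
q=\tfrac12\|u\|^2+\tfrac12\langle LQ,Q\rangle,\qquad d=\|\nabla u\|^2+\|LQ\|^2 .
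\]
They split into low and high frequencies as $q=q_l+q_h$ and $d=d_l+d_h$, and $d_h\ge2\delta^2q_h$. We have $E=q+\Phi$ and $|D-d|\le\eta D$. When we differentiate $q_l$ by means of \eqref{sys}, the two terms $\pm\beta\langle\ep(u_l),LQ_l\rangle$ cancel. By \eqref{Rs} and \eqref{f},
\[
q_l'+d_l=-\langle P_\delta(\Rm_2+\beta f),\nabla u_l\rangle+\langle P_\delta(\Rm_1-f),LQ_l\rangle\ge-\eta D .
\]
Subtracting this from $E'\le-D$, we get
\[
(q_h+\Phi)'\le-d_h+\eta D\le-2\delta^2(q_h+\Phi)+\eta D .
\]
We use the weight $e^{2\delta^2t}$ and then \eqref{win} and \eqref{f}. The result is $q_h=o(t^{-2\sigma})$, that is,
\begin{equation}\label{high}
\|u_h(t)\|+\|Q_h(t)\|_{H^1}=o(t^{-\sigma})\qquad\text{for each fixed }\delta .
\end{equation}

\subsection{The profile}

Insert \eqref{win} into \eqref{G}, and recall that $u-m=-\beta\PP\Div Q$. This gives
\[
\limsup_{t\to\infty}t^\sigma\|\nabla P_\delta(u-V)\|\le C\delta^2 .
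\]
The tensor $U=P_\delta\big(Q-\frac\beta a\ep(V)\big)$ satisfies
\[
\partial_tU+aU=\beta\ep(P_\delta(u-V))+\Delta Q_l+P_\delta(\Rm_1-f)-\frac{\beta\nu}a\Delta\ep(V_l).
\]
The last three terms are bounded in $L^2$ by $C\delta^2t^{-\sigma}$, $\eta\sqrt D$ and $Ct^{-\sigma-1}$, respectively. Integrating from $t/2$ to $t$ and using \eqref{win}, we obtain $\limsup t^\sigma\|U\|_{H^1}\le C\delta^2$. By \eqref{high},
\[
\limsup_{t\to\infty}t^\sigma\Big\|Q-\frac\beta a\ep(V)\Big\|_{H^1}\le C\delta^2 .
\]
Letting $\delta\to0$ proves the part of \eqref{prof} that concerns $Q$.

If $\alpha=0$, the part that concerns $u$ holds because $u$ and $v$ both tend to zero in $L^2$. If $\alpha>0$, we take $\delta=1$. By \eqref{W}, \eqref{B}, \eqref{RED}, \eqref{Ea} and \eqref{win},
\[
\|P_1(m-V)(t)\|\le o(t^{-\alpha/2})+C\int_{t/2}^t\frac{\|Q(s)\|+\|\Rm(s)\|_1}{(1+t-s)^{5/4}}\dd s\le o(t^{-\alpha/2})+C(t^{-\sigma}+t^{-\alpha}).
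\]
The remaining pieces $u_h$, $V_h$ and $P_1(u-m)$ are $O(t^{-\sigma})$ in $L^2$. This completes the proof of Theorem \ref{T2}.\qed

\section{Degenerate potentials and counterexamples}\label{g}

In Sections \ref{g1}--\ref{g4} we assume that $F\in C^6$, $F\ge0$ and $a=0$.

\subsection{Convergence of the energy}\label{g1}

\begin{Lemma}\label{LT}
There is a constant $K$ such that, for all $Q\in\Sy$,
\[
F(Q)\le\partial F(Q):Q+K|Q|^6,\quad|\partial F(Q)|\le K(|Q|^3+|Q|^5),\quad F(Q)\le K(|Q|^4+|Q|^6).
\]
\end{Lemma}

\begin{proof}
By \eqref{F}, it suffices to argue near $0$. Write $F=F_3+F_4+F_5+O(|Q|^6)$ with rotation invariant homogeneous polynomials $F_j$. Since $F\ge0$, the odd polynomial $F_3$ vanishes. This gives the last two inequalities.

The polynomial $F_4$ is a symmetric quartic form in three eigenvalues with zero sum. Hence $F_4=c_4|Q|^4$, and $c_4\geq0$. We have
\[
\partial F(Q):Q-F(Q)=3F_4+4F_5+O(|Q|^6).
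\]
If $c_4>0$, this is nonnegative near $0$. If $c_4=0$, then $F\ge0$ forces $F_5=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
By Lemma \ref{LT} and \eqref{cons},
\begin{equation}\label{FQ}
\FF(Q)\le-\langle H,Q\rangle+K\|Q\|_6^6\le C\|Q\|\sqrt D .
\end{equation}
Since $|S|\le C|\nabla u|(1+|Q|^2)$ and $\|Q\|_6$ is bounded, \eqref{L2} gives
\[
\ddt\|Q\|^2\le C\sqrt D\,(1+\|Q\|)+C .
\]
As $\int_0^t\sqrt D\le C\sqrt t$, we obtain $\|Q(t)\|^2\le C(1+t)$. Then \eqref{R1} gives $\int_0^t\|\Rm\|_1\le C(1+t)$.

Let $t\geq1$ and $\rho=t^{-1/2}$. Duhamel's formula for the second equation in \eqref{sys} yields
\[
\|P_\rho u(t)\|\le\|e^{t\Delta}u_0\|+Ct^{-1/2}\int_0^t\sqrt D+Ct^{-1/4}.
\]
The right-hand side tends to zero, because $D$ is integrable. By \eqref{FQ},
\[
E(t)\le\tfrac12\|P_\rho u(t)\|^2+\tfrac12tD(t)+C(tD(t))^{1/2}\qquad\text{for a.e.\ }t\ge1 .
\]
There are times $t_n\to\infty$ in $\TT$ at which this holds and $t_nD(t_n)\to0$. Thus $E(t_n)\to0$, and \eqref{EI} gives $E(t)\to0$.
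\end{proof}

\subsection{A lower order energy}\label{g2}

Assume that the data are integrable and $|\xi|<3/\sqrt2$, that is, $|\beta|<\sqrt2$. We show that
\begin{equation}\label{one}
\|Q(t)\|\le C,\qquad E(t)\le C(1+t)^{-1}.
\end{equation}

We have $m(0)\in\dot H^{-1}$ because $u_0\in L^{6/5}$. Also $N\in L^1(0,T;L^2)$, by \eqref{R}, (a), (b) and $\|Q\|_\infty^2\le C\|\nabla Q\|\|\Delta Q\|$. By \eqref{meq}, the function
\[
Y=\nu^{-1}\|m\|_{\dot H^{-1}}^2+\|Q\|^2
\]
is locally absolutely continuous. Put $z=\beta\PP\Div Q$. Then $\langle u,m\rangle=\|u\|^2+\langle u,z\rangle$ and $\beta\langle\ep(u),Q\rangle=-\langle u,z\rangle$. Moreover, $\|\nabla\Delta^{-1}m\|_6+\|Q\|_6\le C\sqrt E$. From \eqref{meq}, \eqref{sys} and Lemma \ref{LT} we get
\[
\tfrac12Y'+\|u\|^2+\|\nabla Q\|^2+2\langle u,z\rangle+\int F(Q)\dd x\le K\|Q\|_6^6+C\sqrt E\,\|\Rm\|_{6/5}.
\]
A symmetric matrix satisfies $|Q_{13}|^2+|Q_{23}|^2\le\frac12|Q|^2$. Rotating $k$ to the direction $e_3$, we deduce that $\|z\|\le|\beta|\|\nabla Q\|/\sqrt2$. The left-hand side above is therefore at least $\frac12Y'+\vartheta E$, where $\vartheta=1-|\beta|/\sqrt2>0$.

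Put $\Theta=D(1+Y)$. By \eqref{cons} and Lemma \ref{LT},
\begin{equation}\label{Lap}
\|Q\|_6^6+\|\Delta Q\|^2\le C\Theta .
\end{equation}
By \eqref{R} and interpolation,
\[
\|\Rm\|_{6/5}\le C\sqrt D\big(\|Q\|_3+\|Q\|_6^2\big)+C\|u\|_{12/5}^2+C\|\nabla Q\|_{12/5}^2\le C\big(\Theta^{1/2}+E^{3/4}\Theta^{1/4}\big).
\]
Since $E$ is bounded, Young's inequality gives $Y'+\vartheta E\le CD(1+Y)$. By Gronwall's lemma, $Y$ is bounded and $E$ is integrable. Finally, $tE(t)\le\int_0^tE$ by \eqref{EI}. This proves \eqref{one}.

\subsection{Comparison with the linear system}\label{g3}

Write \eqref{sys} as
\[
\partial_tu=\Delta u-\beta\PP\Div\Delta Q+\PP\Div B_2,\qquad\partial_tQ=\Delta Q+\beta\ep(u)+B_1,
\]
where $B_1=\Rm_1-\partial F(Q)$ and $B_2=\Rm_2+\beta\partial F(Q)$. Let $(u_L,Q_L)$ solve the same system with $B=0$ and the same data. For this homogeneous system, the coupling terms cancel in the time derivative of $|\hat u_L|^2+|k|^2|\hat Q_L|^2$. That quantity therefore equals $e^{-2|k|^2t}$ times its initial value. Duhamel's formula gives, for every $\xi$,
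\begin{equation}\label{cmp}
|\hat u-\hat u_L|+|k|\,|\hat Q-\hat Q_L|\le C|k|\int_0^t\|B\|_1\dd s .
\end{equation}
By \eqref{R1}, Lemma \ref{LT} and interpolation,
\begin{equation}\label{B1}
\|B\|_1\le C\big(E+\sqrt D\,\|Q\|_{H^1}+\|Q\|^{3/2}\|\nabla Q\|^{3/2}+\|Q\|^{1/2}\|\nabla Q\|^{9/2}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}(iii)]
By \eqref{one} and \eqref{dy}, $\int_0^t\sqrt D\le C\log(2+t)$. So \eqref{one} and \eqref{B1} imply
\begin{equation}\label{B2}
\int_0^t\|B\|_1\dd s\le C(1+t)^{1/4}.
\end{equation}
By \eqref{Lap}, we have $\|\Delta Q\|^2\le CD$. By Lemma \ref{LT} and \eqref{one},
\[
\int F(Q)\dd x\le C\big(\|Q\|\|\nabla Q\|^3+\|\nabla Q\|^6\big)\le C(1+t)^{-3/2}.
\]
Hence Lemma \ref{LS} applies with $\Psi=\|P_\rho u\|^2+\|P_\rho\nabla Q\|^2+C(1+t)^{-3/2}$. For $|k|\le\rho(t)$, the estimates \eqref{cmp} and \eqref{B2} and the integrability of the data give $|\hat u|+|k||\hat Q|\le C$. Thus $\psi\le C(1+t)^{-3/2}$, and the same bound follows for $E$. Finally, with $\rho=\rho(t)$,
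\[
\|Q\|^2\le\rho^{-2}\|\nabla Q\|^2+C\int_{|k|\le\rho}|k|^{-2}\dd k\le C(1+t)^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Slow decay of the $Q$-tensor}\label{g4}

\begin{proof}[Proof of Theorem \ref{T3}(iv)]
For the data $(u^\theta,0)$, the linear solution has the form
\[
\hat u_L=\phi_1\widehat{u^\theta},\qquad\hat Q_L=\tfrac i2\phi_2\big(\widehat{u^\theta}\otimes k+k\otimes\widehat{u^\theta}\big).
\]
The scalar coefficients solve
\[
\phi_1'=-|k|^2\phi_1-\tfrac\beta2|k|^4\phi_2,\qquad\phi_2'=-|k|^2\phi_2+\beta\phi_1,\qquad(\phi_1,\phi_2)(0)=(1,0).
\]
Consequently,
\[
|\hat Q_L(t,k)|=|k|^{-1}e^{-|k|^2t}\,\big|\sin(\beta|k|^2t/\sqrt2)\big|\,|\widehat{u^\theta}(k)| .
\]
Let $t\ge1$ and $\rho=t^{-1/2}$. Since $\beta\neq0$, scaling gives $\|P_\rho Q_L(t)\|\ge c_0t^{-1/4-\theta/2}$ with $c_0>0$. If \eqref{B2} holds, then \eqref{cmp} gives $\|P_\rho(Q-Q_L)(t)\|\le Ct^{-1/2}$. As $\theta<1/2$, it follows that
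\begin{equation}\label{lb}
\liminf_{t\to\infty}t^{1/4+\theta/2}\|Q(t)\|>0 .
\end{equation}
We have proved \eqref{B2} for $|\xi|<3/\sqrt2$, so \eqref{lb} holds in that range.

For arbitrary $\xi\ne0$, suppose that \eqref{est} holds. Then \eqref{B1} gives
\[
\|B\|_1\le C(1+t)^{-3/2}+C\sqrt D\,(1+t)^{-3/4},
\]
which is integrable in time. Hence \eqref{B2} and \eqref{lb} hold, and this contradicts \eqref{est}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

If $F\ge0$, then $a\ge0$. For $a>0$, part (i) follows from Theorem \ref{T2}. For $a=0$, it follows from Theorem \ref{T3}(i), (ii) and Lemma \ref{LT}. If $F\ge0$, $a=0$ and $\xi\ne0$, part (ii) is Theorem \ref{T3}(iv).

It remains to consider the case where $F(Q_*)<0$ for some $Q_*$. Take $u_0=0$ and $Q_0=\chi_rQ_*$. Here $\chi_r$ is smooth, equals $1$ on $B_r$, vanishes outside $B_{r+1}$, and is bounded in $C^1$ uniformly in $r$. For large $r$,
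\[
E(0)=F(Q_*)|B_r|+O(r^2)<0 .
\]
By \eqref{EI}, $\int F(Q(t))\le E(t)\le E(0)<0$ for all $t$. Since $|\int F(Q)|\le C(\|Q\|_{H^1}^2+\|Q\|_{H^1}^6)$, the norm $\|Q(t)\|_{H^1}$ stays away from zero.\qed

\section{Examples}\label{D}

\subsection{The Landau--de Gennes potential}

Let
\[
F(Q)=\frac a2|Q|^2+\frac b3\tr Q^3+\frac c4|Q|^4,\qquad c>0 .
\]
On the unit sphere of $\Sy$, the function $\tr Q^3$ takes all values in $[-1/\sqrt6,1/\sqrt6]$. Hence $F\ge0$ if and only if $b^2\le27ac$. There are three cases.
\begin{itemize}
\item If $a>0$ and $b^2\le27ac$, then Theorem \ref{T2} applies for every $\xi$. This includes the transition point $b^2=27ac$, at which the nematic and isotropic phases have equal energy.
\item If $a=b=0$, then the energy always tends to zero, but \eqref{est} holds unconditionally only for $\xi=0$. For $0<|\xi|<3/\sqrt2$ and integrable data, the optimal exponent for $\|Q\|$ is $1/4$.
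\item If $b^2>27ac$, there are smooth compactly supported data for which $Q$ does not tend to zero in $H^1$, whatever the value of $\xi$.
\end{itemize}

\subsection{Singular potentials}\label{sing}

Let $\mathcal O\subset\Sy$ be a bounded open convex neighbourhood of $0$. Let $F\in C^2(\mathcal O)$ satisfy $F\ge0$, $F(0)=0$ and $\partial^2F(0)=a\,{\rm Id}$ with $a>0$. Assume that $F_\kappa=F+\kappa|Q|^2$ is convex for some $\kappa\geq0$. The Ball--Majumdar potential \cite{BM} has this convexity property.

We add to the definition of a weak solution that $Q(t)\in\mathcal O$ a.e., that $E(0)<\infty$, and that $H\in L^2(0,T;L^2)$. We do not assume that $Q$ stays away from $\partial\mathcal O$. Then \emph{$E(t)\to0$, and the estimates \eqref{rates} remain true for every $\xi$.}

To prove this, fix a time at which $Q\in H^2$ and $\partial F(Q)\in L^2$. By convexity, $F_\kappa(Q(x+h))-F_\kappa(Q(x))$ lies between
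\[
\partial F_\kappa(Q(x)):(Q(x+h)-Q(x))\quad\text{and}\quad\partial F_\kappa(Q(x+h)):(Q(x+h)-Q(x)).
\]
Passing to the limit in difference quotients gives $\nabla F(Q)=\partial F(Q):\nabla Q\in L^1$. So the proof of Lemma \ref{LM} applies.

Convexity also gives $0\le F(Q)\le\partial F(Q):Q+\kappa|Q|^2$, and hence \eqref{lower}. As in Proposition \ref{PC}, we obtain $\|Q\|_{H^1}^2\le C\FF(Q)$ and $\|Q\|_{H^1}\le C\|H\|$. Moreover,
\[
\FF(Q)\le-\langle H,Q\rangle+\kappa\|Q\|^2\le CD .
\]
Thus \eqref{coer} holds. The proofs of $E\to0$ and of \eqref{rates} in Sections \ref{v} and \ref{s} use the potential only through $F\geq0$ and \eqref{coer}, and the claim follows.

\end{document}
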